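\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Alp}{\operatorname{Alp}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
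\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\tvhi}{\widetilde{\varphi}}
\let\al=\alpha
\let\la=\lambda
\let\vhi=\varphi
\let\ti=\times

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Going up for character triples and weights}
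\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Feng's going-up theorem for bijections between
characters and weights. The structure theory of endo-permutation modules is
replaced by the Jordan normal form of one nilpotent matrix.
\end{abstract}

\maketitle

\section{Introduction}

The inductive conditions attached to local-global conjectures ask for bijections
that are compatible with Clifford theory. For the Alperin weight conjecture such
conditions were found by Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13}, and
the compatibility is now usually expressed by the block isomorphisms of character
triples of Navarro--Sp\"ath \cite{NS14}. A recurring task is to carry such a
bijection from a normal subgroup $G$ to a larger group $\tG$. For Brauer
characters this is done in \cite{FLZ22,FLZ23,MRR23}.

For ordinary characters and abelian $\tG/G$, of order possibly divisible by $p$,
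the task is accomplished by the main theorem of Feng's paper
\cite[Thm.~5.8]{Fe25}. His proof treats the $p$-part and the $p'$-part of $\tG/G$
in turn. It builds a chain of relations between character triples by adapting the
proofs of \cite[Prop.~3.9, Thm.~3.14, Prop.~4.7]{NS14}, and it takes the decisive
link from \cite[Thm.~5.13]{NS14}, the block isomorphism above the
Dade--Glauberman--Nagao (DGN) correspondence.

That link is the deep part of the argument. Clifford theory above the DGN
correspondence rests on a splitting theorem for endo-permutation modules,
announced by Dade \cite{Da80} and proved by Puig \cite{Pu86}. It depends in turn on
Dade's classification \cite{Da78}; see Turull \cite{Tu08} and Ladisch \cite{La11}.
The recent treatment by Chen \cite{Ch26a} also takes such a splitting theorem as
an input.

In this paper we prove Feng's theorem in full, as Theorem~\ref{thm:main}, from
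textbook material alone. There are two simplifications. First, the case of the
splitting theorem that is needed has a one-page proof by linear algebra: the
module that it asks for can be read off from the Jordan form of a generic element
of a group algebra. Second, we pass from $G$ to $\tG$ in one step. No block
isomorphism is constructed for an intermediate group, and all block conditions
follow from one computation with class sums.

Several ingredients go back to earlier work. Lemma~\ref{lem:class-sums} is a form
of the criterion in \cite[Thm.~4.3]{Sp17} and \cite[Thm.~3.17]{Fe25}. The statement
of Proposition~\ref{prop:split} is a case of the Dade--Puig theorem, that of
Proposition~\ref{prop:DGN} is a variant of \cite[Thm.~5.13]{NS14}, and
Lemma~\ref{lem:cover} is essentially in \cite[\S2]{BS22}. The correction by a
linear character in the final proof is Feng's idea, and projective representations
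are induced as in \cite[Thm.~3.14]{NS14} (compare \cite{Ch26b}). Generic Jordan
types are studied in \cite{FPS07}; they are related to endotrivial modules in
\cite{CFP08} and to the Brauer construction in \cite{JLW17}. The subquotients
\eqref{equ:Vi} are modelled on those of \cite{BP12}. We have not seen these tools
used to prove the splitting theorem. No result of the papers just cited is assumed
below.

Section~\ref{sec:triples} recalls the relations between character triples and
proves three short lemmas. Section~\ref{sec:DGN} contains the splitting theorem and
its application to the DGN correspondence. The going-up theorem is stated and
proved in Section~\ref{sec:weights}.

\section{Character triples and class sums}\label{sec:triples}

\subsection{Notation}

We fix a prime $p$ and use the standard character theory and block theory of
finite groups, as in \cite{Is06,Na98}. Stabilizers are indicated by subscripts. We
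write $\dz(G)$ for the set of irreducible characters of defect zero, $\bl(\chi)$
for the block of $\chi$, and $\Lin_{p'}(G)$ for the $p'$-part of the group
$\Lin(G)$ of linear characters. The Sylow $p$-subgroup of an abelian group $Z$ is
$Z_p$, and $\cK^+$ is the sum of the elements of a subset $\cK$ of a group.

Let $\cO$ be the localization of the ring of algebraic integers at a maximal ideal
containing $p$, and let ${}^*\colon\cO\to\FF$ be the map onto its residue field.
This map takes the group of $p'$-roots of unity isomorphically onto $\FF^\ti$, and
every complex representation of a finite group can be written over $\cO$
\cite[Ch.~2]{Na98}. The central character of $\bl(\chi)$ over $\FF$ is $\la_\chi$.

\subsection{Projective representations}

Let $(G,N,\theta)$ be a character triple, so $N\unlhd G$ and $\theta\in\Irr(N)$ is
$G$-invariant. A projective representation $\cP$ of $G$ is \emph{associated} with
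it if $\cP|_N$ is a representation affording $\theta$ and the factor set of $\cP$
is inflated from $G/N$. To \emph{rescale} $\cP$ is to multiply it by a function
$\mu\colon G/N\to\CC^\ti$ with $\mu(1)=1$. By Schur's lemma, two associated
projective representations that agree on $N$ differ by such a function $\mu$. If
both factor sets have finite order, then a power of $\mu$ is a linear character, so
the values of $\mu$ are roots of unity.

We call $\cP$ \emph{integral} if its factor set has finite order and its entries lie
in $\cO$. The first property can be achieved by rescaling. The matrices $\cP(g)$
then generate a finite group, so a change of basis achieves the second. If $\cP$ is
integral and $\cK\subseteq G$ is stable under conjugation by $N$, then $\cP(\cK^+)$
is scalar. We denote the reduction of this scalar by $\la_\cP(\cK)\in\FF$.

\begin{lem}\label{lem:dz}
If $\theta\in\dz(N)$, then $\cP$ can be rescaled so that the values of its factor
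set $\al$ and the scalars $\cP(c)$, $c\in\Cen_G(N)$, are $p'$-roots of unity. In
particular, $\theta$ extends to $G$ when $G/N$ is a $p$-group.
\end{lem}

\begin{proof}
Let $U$ be a Sylow $p$-subgroup of $N$, so that $G=N\N_G(U)$. As $\theta$ vanishes
on $U\setminus\{1\}$, the fixed space of $\cP(U)$ has dimension $m=\theta(1)/|U|$,
which is prime to $p$. For $x\in\N_G(U)$ let $\Delta(x)$ be the determinant of
$\cP(x)$ on this space. Rescale so that $\Delta=1$ on a transversal of $\N_N(U)$ in
$\N_G(U)$ containing $1$. On $\N_N(U)$ the function $\Delta$ is a character of the
$p'$-group $\N_N(U)/U$, so all values of $\Delta$ are $p'$-roots of unity. Now use
$\al(x,y)^m=\Delta(x)\Delta(y)/\Delta(xy)$ for $x,y\in\N_G(U)$, and
$\cP(c)^m=\Delta(c)$.
\end{proof}

\subsection{Block isomorphisms}

Let $\cP$ and $\cP'$ be associated with $(G,N,\theta)$ and $(H,M,\vhi)$, where
$H\le G$ and $M=N\cap H$. Assume that the factor set $\al$ of $\cP$ restricts to
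that of $\cP'$. For $N\le J\le G$, each $\xi\in\Irr(J\mid\theta)$ is afforded by
$\cU\otimes\cP|_J$, where $\cU$ is a projective representation of $J/N$ with factor
set $\al^{-1}$, unique up to similarity. Let $\sigma_J(\xi)$ be the character of
$J\cap H$ afforded by $\cU\otimes\cP'$. The maps $\sigma_J$ commute with
multiplication by linear characters of $J/N$. They also commute with conjugation by
$H$, because the scalar by which $\cP(h)\cP(x)\cP(h)^{-1}$ differs from
$\cP(hxh^{-1})$ is determined by $\al$.

\begin{defn}[{\cite[\S3.2]{Fe25}}]\label{def:b}
The pair $(\cP,\cP')$ \emph{gives} $(G,N,\theta)\geqslant_{(g),b}(H,M,\vhi)$ if
\begin{enumerate}[\rm(1)]
\item $\Cen_G(N)\le H$, and $\cP(c)$ and $\cP'(c)$ are the same scalar for
 $c\in\Cen_G(N)$;
\item $H$ contains the centralizer in $G$ of a defect group of $\bl(\vhi)$;
\item $\bl(\sigma_J(\xi))^J=\bl(\xi)$ whenever $N\le J\le G$,
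 $\xi\in\Irr(J\mid\theta)$ and $\sigma_J(\xi)$ is irreducible.
\end{enumerate}
If also $G=NH$, one writes $\geqslant_b$ and speaks of a \emph{block isomorphism}.

Let $M\le H_0\unlhd H$. The relation is \emph{normal with respect to $H_0$} if the
pair can be chosen so that, for each $\iota\in\Lin(H_0/M\Cen_{H_0}(N))$, some pair
$(\cP,\cP'')$ with $\cP''|_{H_0}=\iota\,\cP'|_{H_0}$ gives
$(G,N,\theta)\geqslant_{(g),b}(H_\iota,M,\vhi)$.
\end{defn}

Rescaling $\cP$ and $\cP'$ by the same function changes neither the maps $\sigma_J$
nor the conditions (1)--(3). So the pair may always be taken integral.

\begin{lem}\label{lem:normal}
If the relation is normal with respect to $H_0$, then every $H$-invariant
$\iota\in\Lin(H_0/M\Cen_{H_0}(N))$ extends to a linear character of $H$ that is
trivial on $\Cen_G(N)$.
\end{lem}

\begin{proof}
Here $\cP''$ is defined on $H$ and agrees with $\cP'$ on $M$, so $\cP''=\nu\cP'$ for
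a function $\nu$ extending $\iota$. The two factor sets are equal, so $\nu$ is a
homomorphism. It is trivial on $\Cen_G(N)$ by (1).
\end{proof}

\begin{lem}\label{lem:class-sums}
An integral pair $(\cP,\cP')$ satisfies Definition~\ref{def:b}(3) if and only if
$\la_\cP(\cK)=\la_{\cP'}(\cK\cap H)$ for every $N$-stable subset $\cK$ of $G$.
\end{lem}

\begin{proof}
Suppose that $\xi$ and $\xi'=\sigma_J(\xi)$ are irreducible, and write the
corresponding $\cU$ over $\cO$. For a conjugacy class $\cK$ of $J$ we have the
equalities of scalar matrices
\begin{align*}
\la_\xi(\cK^+)&=\sum_{xN\in J/N}\la_\cP(\cK\cap xN)\,\cU(x)^*,\\
\la_{\xi'}((\cK\cap H)^+)&=\sum_{xN\in J/N}\la_{\cP'}(\cK\cap xN\cap H)\,\cU(x)^*.
\end{align*}
By the definition of block induction, the stated condition implies (3). For the
converse it suffices to treat the $N$-class $\cK$ of an element $x\in G$. This is a
conjugacy class of $J=\langle N,x\rangle$ contained in $xN$. As $J/N$ is cyclic, we
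may take $\cU$ of degree one. Then $\xi$ and $\xi'$ are irreducible, each sum has
only the term for $xN$, and we cancel $\cU(x)^*$.
\end{proof}

\section{The Dade--Glauberman--Nagao correspondence}\label{sec:DGN}

\subsection{A generic element}

Let $D$ be an abelian $p$-group and $V$ a finite-dimensional $\FF D$-module. Assume
that $S=\End_\FF(V)$ has a basis permuted by $D$ under conjugation. The fixed
algebra $S^D$ is spanned by the orbit sums of this basis, and the sums of the
non-trivial orbits span the ideal
\[I=\sum_{Q<D}\Tr_Q^D(S^Q)\]
of $S^D$, where $\Tr$ is the relative trace. Let $K=\FF(t_d\mid d\in D)$ be a field
of rational functions in independent variables. A subscript $K$ denotes extension
of scalars. Consider the nilpotent element
\[u=\sum_{d\in D}t_d(d-1)\in KD,\]
and let $E$ be its centralizer in $S_K=\End_K(V_K)$. Thus $S^D_K\subseteq E$.

\begin{lem}\label{lem:generic}
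The natural map $S^D_K\to(S^D/I)_K$ extends to a homomorphism of $K$-algebras
$E\to(S^D/I)_K$.
\end{lem}

\begin{proof}
Define two $K$-linear operators on $S_K$ by
\[\gamma(s)=\sum_d t_d(dsd^{-1}-s),\qquad
  \delta(s)=us-su=\sum_d t_d(dsd^{-1}-s)\,d.\]
We claim that for $f=\gamma$ and for $f=\delta$,
\begin{equation}\label{equ:ker-im}
\ker f\subseteq S^D_K+\im f\qquad\text{and}\qquad S^D_K\cap\im f=I_K.
\end{equation}
This suffices. Indeed, $E=\ker\delta$ and $\delta$ is a map of $E$-bimodules, so
$E\cap\im\delta$ is an ideal of $E$, and \eqref{equ:ker-im} identifies the quotient
with $S^D_K/I_K$.

For $\gamma$ we argue on the span of each orbit of the basis. On a trivial orbit
$\gamma$ is zero. A non-trivial orbit spans a copy of the local algebra $K[D/Q]$
with $Q<D$, on which $\gamma$ is multiplication by the image $\bar u$ of $u$. It is
enough to show that $\ker\gamma\subseteq\im\gamma$ there. Choose a non-zero
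homomorphism $\ell\colon D/Q\to(\FF_p,+)$, and let $\partial$ be the $K$-linear
derivation with $\partial(\bar d)=\ell(\bar d)\bar d$. Then $\partial\bar u$ has
augmentation $\sum_d\ell(\bar d)t_d\ne0$, so it is a unit. If $\bar ua=0$, then
applying $\partial$ gives $a=-\bar u(\partial\bar u)^{-1}\partial a\in\im\gamma$.

To pass to $\delta$ we substitute $t_dd$ for $t_d$. This sends each non-zero
polynomial over $\FF$ to an element of non-zero augmentation, hence to a unit of
$KD$. So it defines an $\FF D$-algebra automorphism $\tau$ of $KD$, with inverse
given by $t_d\mapsto t_dd^{-1}$. Let $\FF D$ act on $S$ by right multiplication.
Then $S_K=S\otimes_{\FF D}KD$, and $\Phi=1\otimes\tau$ is an additive bijection of
$S_K$. For $s\in S$ and $a\in K$,
\[\Phi\gamma(sa)=\sum_d(dsd^{-1}-s)\,t_dd\,\tau(a)=\delta(s)\tau(a)=\delta\Phi(sa).\]
As $D$ is abelian, $S^D$ and $I$ are right $\FF D$-submodules of $S$, so $\Phi$ maps
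$S^D_K$ and $I_K$ onto themselves. Hence $\Phi$ carries \eqref{equ:ker-im} from
$\gamma$ to $\delta$.
\end{proof}

\subsection{The splitting theorem}

\begin{prop}\label{prop:split}
Let $D$ be an abelian normal $p$-subgroup of a finite group $L$, and let
$\cX\colon L\to\GL(V)$ be a projective $\FF$-representation. Suppose that
$S=\End_\FF(V)$ has a basis permuted under conjugation by $\cX(D)$, and that
$\beta\colon S^D\to\End_\FF(W)$ is an epimorphism of algebras with kernel $I$, where
$W\ne0$. Then there is a projective representation $\cY\colon L\to\GL(W)$, with the
same factor set $\al$ as $\cX$, such that $\cY(x)=\beta(\cX(x))$ for all
$x\in\Cen_L(D)$.
\end{prop}

\begin{proof}
The groups $H^2(D,\FF^\ti)$ and $\Hom(D,\FF^\ti)$ are trivial. So there is a unique
$\FF D$-module structure on $V$ in which each $d$ acts as a multiple of $\cX(d)$. By
uniqueness, $\cX(x)d\cX(x)^{-1}$ acts as $xdx^{-1}$ for $x\in L$. In particular
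$\cX(x)\in S^D$ for $x\in\Cen_L(D)$.

Lemma~\ref{lem:generic} makes $W_K$ a simple $E$-module on which $S^D$ acts through
$\beta$. If $u$ has $m_i$ Jordan blocks of size $i$ on $V_K$, then $E$ modulo its
radical is $\prod_i\Mat_{m_i}(K)$, and the simple $E$-modules are the non-zero spaces
among
\begin{equation}\label{equ:Vi}
V_i=(\ker u\cap u^{i-1}V_K)/(\ker u\cap u^iV_K),\qquad i\ge1.
\end{equation}
So we may identify $W_K$ with some $V_i$.

Let $L$ act on $K$ by $x(t_d)=t_{xdx^{-1}}$. The semilinear map $\cX(x)\otimes x$ of
$V_K$ commutes with $u$, so it induces a semilinear bijection $\hat x$ of $V_i=W_K$.
We have $\hat x\hat y=\al(x,y)\widehat{xy}$, and $\hat x=\beta(\cX(x))$ for
$x\in\Cen_L(D)$. It remains to find $a\in K^\ti$ such that every $\hat x$ preserves
the $\FF$-space $aW$, for then $\cY(x)w=a^{-1}\hat x(aw)$ defines $\cY$.

By the Skolem--Noether theorem, the automorphism of $S^D/I\cong\End_\FF(W)$ induced
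by $\cX(x)$ is conjugation by some $\cY_0(x)\in\GL(W)$. Conjugation by $\hat x$
induces the same automorphism, so $\hat x=\kappa_x\cdot(\cY_0(x)\otimes x)$ with
$\kappa_x\in K^\ti$. Comparing products gives
$\kappa_x\,x(\kappa_y)/\kappa_{xy}\in\FF^\ti$, so $\kappa$ is a $1$-cocycle in
$K^\ti/\FF^\ti$. By unique factorization this group is free abelian on the
irreducible polynomials up to scalars, and $L$ permutes this basis. Since
$H^1(L,\ZZ[L/L_0])=\Hom(L_0,\ZZ)=0$ for all $L_0\le L$, we get
$H^1(L,K^\ti/\FF^\ti)=0$. Thus some $a\in K^\ti$ satisfies
$\kappa_x\,x(a)\in\FF^\ti a$ for all $x\in L$, as required.
\end{proof}

\subsection{Lifting to characteristic zero}\label{subsec:DGN}

Let $(M,N,\vhi)$ be a character triple with $\vhi\in\dz(N)$ and $M/N$ a $p$-group.
The block idempotent $e_\vhi\in\FF N$ is also the idempotent of the unique block of
$M$ covering $\bl(\vhi)$, and a defect group $D$ of that block is a complement to $N$
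in $M$ \cite[Ch.~9]{Na98}. Thus $\N_M(D)=C\ti D$ with $C=\Cen_N(D)$. Let
$\Br_D\colon(\FF N)^D\to\FF C$ be the Brauer homomorphism. By Brauer's first main
theorem, $\Br_D(e_\vhi)$ is the idempotent of a block of $C\ti D$ with defect group
$D$. Hence
\[\Br_D(e_\vhi)=e_\psi\]
for a unique $\psi\in\dz(C)$, the \emph{DGN correspondent} of $\vhi$. This
construction commutes with group isomorphisms. Also $D$ and $\psi$ determine $\vhi$,
because $\Br_D$ preserves orthogonality of idempotents.

\begin{prop}\label{prop:DGN}
Suppose in addition that $M/N$ is abelian. Let $\cP$ be integral and associated with
a character triple $(H,N,\vhi)$, where $M\le H$. Put $L=\N_H(D)$, and let $D$ act on
$S=\Mat_{\vhi(1)}(\FF)$ by conjugation through $\cP^*$. Then there is an integral
$\cQ$ associated with $(L,C,\psi)$ such that
\begin{enumerate}[\rm(a)]
\item the factor set of $\cP$ restricts to that of $\cQ$;
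\item $\cP(c)$ and $\cQ(c)$ are the same scalar for $c\in\Cen_H(M)$;
\item $\cQ(x)^*=\beta(\cP(x)^*)$ for all $x\in\Cen_H(D)$, where
 $\beta\colon S^D\to\Mat_{\psi(1)}(\FF)$ is an epimorphism of algebras with kernel
 $I$.
\end{enumerate}
\end{prop}

\begin{proof}
The assertions survive rescaling $\cP$ and $\cQ$ by the same roots of unity. So we
may take $\cP$ as in Lemma~\ref{lem:dz}. Choose an integral $\cQ_0$ associated with
$(L,C,\psi)$, also as in that lemma. Since both characters have defect zero, $\cP^*$
and $\cQ_0^*$ identify $\FF Ne_\vhi$ with $S$ and $\FF Ce_\psi$ with
$\Mat_{\psi(1)}(\FF)$. Then $\Br_D$ restricts to an epimorphism $\beta$ with kernel
$I$. The $\FF D$-module $S$ is a direct summand of $\FF N$, and the modules
$\FF[D/Q]$ are indecomposable, so $S$ has a $D$-stable basis by the Krull--Schmidt
theorem.

Apply Proposition~\ref{prop:split} to $\cX=\cP^*|_L$. The resulting $\cY$ agrees with
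$\cQ_0^*$ on $C$, and its factor set is inflated from $L/C$. By Schur's lemma
$\cY=\cQ^*$, where $\cQ$ is a rescaling of $\cQ_0$ by $p'$-roots of unity. This gives
(c), and shows that (a) and (b) hold after reduction. All numbers compared in (a) and
(b) are $p'$-roots of unity, so they are equal.
\end{proof}

\section{Clifford theory for weights}\label{sec:weights}

Throughout this section $G\le\tG'\le\tG$ are normal subgroups of a finite group $A$,
the quotient $\tG/G$ is abelian, and $\tG'/G=(\tG/G)_p$.

\subsection{The weights above a given weight}\label{subsec:cover}

Recall that the \emph{weights} of $G$ are the pairs $(R,\vhi)$ with $R$ a $p$-subgroup
and $\vhi\in\dz(\N_G(R)/R)$. Their $G$-classes $\overline{(R,\vhi)}$ form the set
$\Alp(G)$, on which $\Lin_{p'}(G)$ acts by multiplying $\vhi$. The block of
$(R,\vhi)$ is $\bl(\vhi)^G$, with $\vhi$ viewed as a character of $N=\N_G(R)$.

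Covering is defined in \cite{BS22} as follows. Let $M/N$ be a $p$-subgroup of
$\N_{\tG}(R)_\vhi/N$, and apply \S\ref{subsec:DGN} to $(M/R,N/R,\vhi)$. We obtain a
defect group $\tR/R$ and a character $\psi\in\dz(C/R)$, where $C=\N_G(\tR)$. Let
$\bar\psi$ be the corresponding character of $C\tR/\tR\cong C/R$. A weight
$(\tR,\tvhi)$ of $\tG$ \emph{covers} $(R,\vhi)$ if, for some such choice, $\tvhi$ lies
above $\bar\psi$. The $\tG$-classes of these weights form the set
$\Alp(\tG\mid\overline{(R,\vhi)})$. For $\cA\subseteq\Alp(G)$, the union of these sets
over $\cA$ is $\Alp(\tG\mid\cA)$.

From now on $\tR$, $C$ and $\psi$ refer to the largest possible $M$. We write
\[H=\N_A(R)_\vhi,\quad M=\tG'\cap H,\quad L=\N_H(\tR),\quad Y=\tG\cap L,\quad
  \tN=\N_{\tG}(\tR).\]

\begin{lem}\label{lem:cover}
\begin{enumerate}[\rm(a)]
\item $H=NL$, $\tG'\cap L=C\tR$ and $L=\N_A(\tR)_\psi$.
\item Any two weights of $G$ covered by the same weight of $\tG$ are $\tG$-conjugate.
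\item The map $\hpsi\mapsto\overline{(\tR,\Ind_Y^{\tN}\hpsi)}$ is a bijection from
 $\cF=\Irr(Y/\tR\mid\bar\psi)$ onto $\Alp(\tG\mid\overline{(R,\vhi)})$.
\end{enumerate}
\end{lem}

\begin{proof}
The Frattini argument for defect groups gives $H=ML=NL$, and
$\tG'\cap L=\N_M(\tR)=C\tR$. Let $R_1$, $C_1$, $\psi_1$ arise from an arbitrary group
$N\le M_1\le M$. The pair $(R_1,\psi_1)$ determines $R=G\cap R_1$ and then $\vhi$.
This proves the rest of (a) and, by Clifford's theorem, also (b).

Suppose that $(R_1,\tvhi)$ is a weight with $\tvhi$ above $\bar\psi_1$. The group
$\N_M(R_1)$ contains $C_1$, so it is normal in $\N_{\tG}(R_1)$. Hence the constituents
of $\tvhi$ on $\N_M(R_1)/R_1$ have defect zero. But $\N_M(R_1)$ fixes $\bar\psi_1$, and
$\N_M(R_1)/C_1R_1$ is an abelian $p$-group. By Lemma~\ref{lem:dz} and Gallagher's
theorem, the constituents above $\bar\psi_1$ are extensions of $\bar\psi_1$. Comparing
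degrees gives $\N_M(R_1)=C_1R_1\le M_1$. The Frattini argument now yields
$M=M_1\N_M(R_1)=M_1$, so $(R_1,\psi_1)$ is $M$-conjugate to $(\tR,\psi)$.

Finally, $Y/C\tR$ is a $p'$-group by (a). So the members of $\cF$ have defect zero,
and so do the characters of $\tN/\tR$ that they induce. As $Y=\tN_\psi$, part (c) is
the Clifford correspondence.
\end{proof}

\subsection{The going-up theorem}

\begin{thm}[{Feng \cite[Thm.~5.8]{Fe25}}]\label{thm:main}
Let $G\le\tG'\le\tG$ be normal subgroups of a finite group $A$, and let
\[\cI\subseteq\Irr(G),\qquad
  \tI\subseteq\Irr(\tG\mid\cI)\cap\Irr(\tG\mid1_{\Z(\tG')_p}),\qquad
  \cA\subseteq\Alp(G)\]
be $A$-stable. Put $\Lambda=\Lin_{p'}(\tG/G)$, and assume:
\begin{enumerate}[\rm(i)]
\item $\tG/G$ is abelian with Sylow $p$-subgroup $\tG'/G$, and
 $\Cen_{\tG'}(G)=\Z(\tG')$;
\item each $\chi\in\cI$ has an extension to $\tG_\chi$;
\item for each $\chi\in\cI$, the members of $\tI$ above $\chi$ form exactly one
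 $\Lambda$-orbit;
\item $\varOmega$ is an $A$-equivariant bijection from the $\tG'$-orbits on $\cI$ to
 the $\tG'$-orbits on $\cA$, and for each $\chi\in\cI$ the image of its orbit is
 represented by a weight $(R,\vhi)$ with $\N_A(R)_\vhi\le A_\chi$ for which
 \[(A_\chi,G,\chi)\geqslant_{(g),b}(\N_A(R)_\vhi,\N_G(R),\vhi)\]
 holds and is normal with respect to $\N_{\tG'}(R)_\vhi$.
\end{enumerate}
Then there is a block-preserving $(\Lambda\rtimes A)$-equivariant bijection
$\widetilde\varOmega\colon\tI\to\Alp(\tG\mid\cA)$ such that, whenever
$\widetilde\varOmega(\tchi)=\overline{(\tR,\tvhi)}$,
\begin{equation}\label{equ:goal}
(A_{\tchi},\tG,\tchi)\geqslant_b(\N_A(\tR)_{\tvhi},\N_{\tG}(\tR),\tvhi).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to one character.}
Take $\chi$ and $(R,\vhi)$ as in (iv), and use the notation of \S\ref{subsec:cover}.
Put $T=A_\chi$, $X=\tG_\chi$ and $D=\tR/R$. Equivariance of $\varOmega$ gives
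$\tG'T=\tG'H$. Since $NL=H\le T$, it follows that
\begin{equation}\label{equ:factor}
T=\tG'_\chi L\qquad\text{and}\qquad X=\tG'_\chi Y.
\end{equation}
Let $\cE\subseteq\Irr(X\mid\chi)$ consist of the Clifford correspondents of the members
of $\tI$ above $\chi$. By (ii), (iii) and Gallagher's theorem, $\cE$ is an $L$-stable
$\Lambda$-orbit of extensions of $\chi$.

We shall construct a $(\Lambda\rtimes L)$-equivariant bijection $\cE\to\cF$,
$\hchi\mapsto\hpsi$, such that \eqref{equ:goal} holds for $\tchi=\Ind_X^{\tG}\hchi$ and
$\tvhi=\Ind_Y^{\tN}\hpsi$. This is enough. By Clifford's theorem and
Lemma~\ref{lem:cover}(b), the sets $\tI$ and $\Alp(\tG\mid\cA)$ are partitioned into
fibres over the $\tG$-orbits on $\cI$ and on $\cA$, and $\varOmega$ matches these orbits
$A$-equivariantly. Induction identifies $\cE$ and $\cF$ with two matching fibres, whose
stabilizer in $A$ is $\tG T=\tG L$. As $\tG$ acts trivially on the fibres, we may choose
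one $\chi$ in each $A$-orbit and define $\widetilde\varOmega$ on the remaining fibres by
conjugation. It preserves blocks by \eqref{equ:goal}.

\smallskip
\emph{Step 2: the bijection.}
Let $(\cP,\cP')$ be an integral pair giving the relation in (iv). Apply
Proposition~\ref{prop:DGN} to $\cP'$, viewed on $H/R$, and inflate. We obtain an
integral $\cQ$ associated with $(L,C,\psi)$ such that
\begin{enumerate}[\rm(a)]
\item the factor set $\al$ of $\cP$ restricts to those of $\cP'$ and $\cQ$;
\item $\cP(c)$ and $\cQ(c)$ are the same scalar for $c\in\Cen_A(\tG')$;
\item $\cQ(x)^*=\beta(\cP'(x)^*)$ whenever $xR\in\Cen_{H/R}(D)$.
\end{enumerate}
Let $\sigma=\sigma_X$ be the map defined by $(\cP,\cQ)$. If $\hchi\in\cE$ is afforded by
the rescaling $\mu\cP|_X$, then $\sigma(\hchi)$ is the extension of $\psi$ afforded by
$\mu\cQ|_Y$. As $D$ centralizes $C/R$, the restriction of $\mu\cQ$ to $\tR$ is scalar,
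given by a linear character $\iota$ of $D\cong M/N$. The map $\sigma$ is
$(\Lambda\rtimes L)$-equivariant, and $\Lambda$ is transitive on $\cE$ and trivial on
$\tR$. Hence $\iota$ is independent of $\hchi$ and is $L$-invariant. As a character of
$M/N$ it is therefore $H$-invariant.

By (i) we have $\Cen_M(G)=\Z(\tG')\le NZ$, where $Z=\Z(\tG')_p$. The central
$p$-subgroup $ZR/R$ of $M/R$ lies in the defect group $D$, so $Z\le\tR$. Moreover
$Z\le\ker\hchi$ by the assumption on $\tI$. So (b) shows that $\iota$ is trivial on $Z$,
and thus on $\Cen_M(G)$. By Lemma~\ref{lem:normal}, $\iota$ extends to some
$\nu\in\Lin(H/N\Cen_A(G))$. Since $\iota$ has $p$-power order, we may replace $\nu$ by
its $p$-part, and then $\nu^*=1$.

Replace $\cQ$ by $\nu^{-1}\cQ$. This preserves (a)--(c) and makes $\iota$ trivial, so
$\sigma$ now maps $\cE$ into $\cF$. In particular $\bar\psi$ extends to $Y/\tR$. As
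$Y/C\tR$ embeds in $\tG/\tG'$, Gallagher's theorem shows that $\cF$ is a single
$\Lambda$-orbit, with point stabilizer $\{\zeta\in\Lambda\mid\zeta|_Y=1\}$. The point
stabilizer on $\cE$ is $\{\zeta\in\Lambda\mid\zeta|_X=1\}$. These groups coincide by
\eqref{equ:factor}, so $\sigma\colon\cE\to\cF$ is a bijection.

\smallskip
\emph{Step 3: the block isomorphism.}
Fix $\hchi\in\cE$ and $\hpsi=\sigma(\hchi)$, and put $T_1=T_{\hchi}$ and
$L_1=L_{\hpsi}$. Then $L_1=L\cap T_1$ by Step~2, and $T_1=XL_1$ by \eqref{equ:factor}.
The Clifford correspondence and Lemma~\ref{lem:cover}(a) give
\[A_{\tchi}=\tG T_1=\tG L_1,\qquad
  \N_A(\tR)_{\tvhi}=\tN L_1=\N_{A_{\tchi}}(\tR).\]
Every defect group of a block of $\tN$ contains $\tR$. So all the conditions on
subgroups in Definition~\ref{def:b} hold for \eqref{equ:goal}.

Choose a projective representation associated with $(T_1,X,\hchi)$ that agrees with
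$\cP$ on $G$ and has a factor set of finite order. It equals $\mu\cP|_{T_1}$ for a
function $\mu$ on $T/G$ whose values are roots of unity. Rescale $\cP$, $\cP'$ and $\cQ$
by $\mu$, which affects neither (a)--(c) nor $\sigma$. Now $\cP|_{T_1}$ and $\cQ|_{L_1}$
are associated with $(T_1,X,\hchi)$ and $(L_1,Y,\hpsi)$, and their factor sets come from
a single cocycle of $A_{\tchi}/\tG\cong T_1/X\cong L_1/Y$.

Let $g_1=1,g_2,\dots$ be a left transversal of $X$ in $\tG$. Define
\[\tP(a)=\bigl(\cP(g_i^{-1}ag_j)\bigr)_{i,j}\qquad(a\in A_{\tchi}),\]
where a block is zero if its argument is not in $T_1$. Define $\tQ$ on $\tN L_1$ from
$\cQ|_{L_1}$ in the same way, with a transversal of $Y$ in $\tN$. Block multiplication
shows that both factor sets are inflated from the cocycle just mentioned. So $\tP$ and
$\tQ$ are integral and associated with the triples in \eqref{equ:goal}. A scalar matrix
is determined by its top left block. Since $\Cen_A(\tG)\le L_1$, property (b) therefore
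gives Definition~\ref{def:b}(1).

It remains to verify the condition of Lemma~\ref{lem:class-sums}. Let
$\cK\subseteq A_{\tchi}$ be $\tG$-stable, and put $\cK'=\cK\cap T_1\cap H$. Taking top
left blocks, and applying Lemma~\ref{lem:class-sums} to $(\cP,\cP')$, we find
\[\la_{\tP}(\cK)=\la_\cP(\cK\cap T_1)=\la_{\cP'}(\cK'),\qquad
  \la_{\tQ}(\cK\cap\tN L_1)=\la_\cQ(\cK'\cap L).\]
As $\beta$ preserves scalars, it suffices to prove that
\[\beta\bigl(\cP'(\cC^+)^*\bigr)=\cQ\bigl((\cC\cap L)^+\bigr)^*\]
for the $\tR$-conjugacy class $\cC$ of each $h\in\cK'$. If $hR$ centralizes $D$, this
holds term by term by (c). Otherwise $U=\Cen_{\tR}(h)$ satisfies $UR<\tR$, and we claim
that both sides vanish. On $T_1$ the factor set $\al$ is inflated from $T_1/X$, so
$\cP'(rhr^{-1})=\cP'(r)\cP'(h)\cP'(r)^{-1}$ for $r\in\tR$. Hence
\[\cP'(\cC^+)^*=|UR:U|\,\Tr_{UR/R}^D\bigl(\cP'(h)^*\bigr)\in I=\ker\beta.\]
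On the right, either $\cC\cap L$ is empty or $\cC\subseteq h\tR\subseteq L_1$. In the
second case $\cQ$ is constant on $\cC$, because $\tR\le\ker\hpsi$, and $p$ divides
$|\cC|$. This proves the claim, and so $(\tP,\tQ)$ gives \eqref{equ:goal}.
\end{proof}

\begin{rmk}
The statement in \cite{Fe25} also fixes an $A$-stable union of blocks containing $\cI$
and $\cA$, and asks that $\varOmega$ preserve blocks. Neither assumption was needed.
Normality in (iv) was used only through Lemma~\ref{lem:normal}, whose proof involves
only the factor sets and Definition~\ref{def:b}(1). It may therefore be replaced by the
extension property in that lemma.
\end{rmk}

\end{document}
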